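\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\cA}{\mathcal A}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\title{A short proof of stability for two-photon absorption\\
in photoacoustic imaging with the transport model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $L^2$ stability estimate of Lai,
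Ren and Zhou for the two-photon absorption coefficient in a semilinear
radiative transport equation with internal data. The proof consists of a mass
balance in $L^1$ and the Cauchy--Schwarz inequality along chords. It needs
neither of the two admissibility conditions in the original theorem, one of
which cannot be satisfied as printed. The same argument controls the error
caused by an inaccurate scattering coefficient.
\end{abstract}

\section{Introduction}
\label{SEC:Intro}

This note concerns the optical step of photoacoustic imaging in a medium that
absorbs photons both singly and in pairs. Let $\Omega\subset\bbR^d$, $d\ge2$,
be a smooth bounded convex domain with diameter $d_\Omega$ and outer normal
$\bnu$. Set $X=\Omega\times\bbS^{d-1}$ and
$\Gamma_-=\{(\bx,\bv)\in\partial\Omega\times\bbS^{d-1}:\bnu(\bx)\cdot\bv<0\}$.
Under an illumination $\eps g$, the photon density $u(\bx,\bv)$ obeys
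\begin{equation}\label{EQ:Model}
\begin{array}{rcll}
\bv\cdot\nabla u+\sigma_a u+\sigma_b\aver{u}u&=&\sigma_sKu,&\text{in } X,\\
u&=&\eps g,&\text{on }\Gamma_-.
\end{array}
\end{equation}
The functions $\sigma_a(\bx)$, $\sigma_b(\bx)$ and $\sigma_s(\bx)$ describe
single-photon absorption, two-photon absorption and scattering. With $d\bv$ the
uniform probability measure on $\bbS^{d-1}$,
\[
\aver{u}=\int_{\bbS^{d-1}}u\,d\bv,\qquad K=P-I,\qquad
Pu(\bx,\bv)=\int_{\bbS^{d-1}}\Theta(\bv,\bv')u(\bx,\bv')\,d\bv'.
\]
The kernel $\Theta\ge0$ has integral one in each of its two variables, and may
be unbounded or nonsymmetric. Acoustic measurements supply the internal datum
\begin{equation}\label{EQ:Data}
H=\Xi\big(\sigma_a\aver{u}+\sigma_b\aver{u}^2\big),
\end{equation}
in which the Gr\"uneisen coefficient $\Xi(\bx)$ is known.

Lai, Ren and Zhou~\cite{LRZ} differentiate $H$ at $\eps=0$, in the manner of
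Isakov~\cite{Isakov}. They recover $\sigma_a$ and $\sigma_s$ from the first
derivatives by a theorem of Bal, Jollivet and Jugnon~\cite{BJJ}. Their main
result, \cite[Theorem~2.4]{LRZ}, treats the remaining coefficient: the second
derivative, for a single positive $g$, determines $\sigma_b$ with Lipschitz
stability in $L^2$. It assumes a bound $\cA_1$ on the logarithmic gradient of
the fluence and a smallness condition $\cA_2$. Whether these can be removed is
asked in~\cite[Remark~2.5]{LRZ}.

Our objective is a simpler proof of this result. Theorem~\ref{THM:Main} below
gives both estimates of~\cite[Theorem~2.4]{LRZ} without $\cA_1$ or $\cA_2$.
The proof involves no derivative of the fluence, no auxiliary transport
equation and no imported a priori estimate, and the forward theory that it
needs is proved in a few lines. Removing $\cA_2$ is essential, because with
the constants printed in~\cite{LRZ} no medium satisfies it.
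Remark~\ref{REM:Printed} shows this, and also accounts for the explicit
constant stated there.

\paragraph{Earlier work.}
The closest result is due to Ren and Zhong~\cite[Section~3]{RZ25}, who
continue their study~\cite{RZ21}. They prove unconditional Lipschitz stability
in $L^1$ for the effective absorption coefficient, and deduce H\"older
stability with exponent $1/p$ in $L^p$. Step~1 of our Lemma~\ref{LEM:Key} is
their argument, applied to the linearized equation. The underlying $L^1$
contraction appears in Egger and Schlottbom~\cite[Section~4]{ES}. For the
linearized single-photon problem, Haltmeier, Neumann, Nguyen and
Rabanser~\cite{HNNR} obtain $L^2$ estimates from microlocal ellipticity and
Fredholm theory, under further conditions on the background.

What we add is Step~2, a direct passage from $L^1$ to $L^2$ that keeps the
Lipschitz rate. It is an elementary instance of velocity
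averaging~\cite{GLPS}, used as in Nash's inequality~\cite{Nash}. Treating
averages through the X-ray transform is an idea of Jabin and Vega~\cite{JV},
and the formula for the normal operator of that transform is
classical~\cite{Natterer}. None of the results just cited is assumed below.

The inverse problem is treated in Section~\ref{SEC:Transport}, which is
followed by closing comments in Section~\ref{SEC:Concl} and the forward theory
in Appendix~\ref{SEC:Wellposed}. As in~\cite{LRZ}, the coefficients and the
source are measurable, and
\begin{equation}\label{EQ:Assume}
0<c_0\le\Xi,\sigma_a,\sigma_b,\sigma_s\le C_0\ \text{ in }\Omega,\qquad
0<\underline g:=\operatorname*{ess\,inf}_{\Gamma_-}g\le
\overline g:=\operatorname*{ess\,sup}_{\Gamma_-}g<\infty .
\end{equation}

\section{Inverse problems for the transport model}
\label{SEC:Transport}

We write $\|\cdot\|_p$ for the $L^p$ norm on $\Omega$ or on $X$, and put
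\[
L=\bv\cdot\nabla+\sigma_a-\sigma_sK,\qquad \sigma=\sigma_a+\sigma_s,\qquad
\kappa=e^{-2C_0d_\Omega}.
\]
The normalization of $\Theta$ and Jensen's inequality give
\begin{equation}\label{EQ:P}
P1=1,\qquad \aver{Pu}=\aver{u},\qquad
\aver{|Pu|^p}\le\aver{|u|^p}\quad(p=1,2).
\end{equation}

Each $(\by,\bv)\in\Gamma_-$ starts a chord $\ell=\{(\by+t\bv,\bv):0<t<\tau\}$
of length $\tau\le d_\Omega$. With $d\xi=|\bnu\cdot\bv|\,d\mu\,d\bv$, where
$d\mu$ is surface measure on $\partial\Omega$, Fubini's theorem reads
\begin{equation}\label{EQ:Fubini}
\int_X F\,d\bx\,d\bv=\int_{\Gamma_-}\Big(\int_\ell F\,dt\Big)d\xi .
\end{equation}
Solutions are bounded functions that are absolutely continuous on almost every
chord. The problem $Lu=S$, $u|_{\Gamma_-}=g$ therefore means that, on almost
every chord,
\begin{equation}\label{EQ:Duhamel}
u(t)=E(0,t)g+\int_0^tE(s,t)\,(\sigma_sPu+S)(s)\,ds,\qquad
E(s,t):=e^{-\int_s^t\sigma}\in[\kappa,1].
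\end{equation}
It is uniquely solvable by Proposition~\ref{PRO:Linear}, and $L^{-1}S$ denotes
the solution with $g=0$.

\subsection{Linearization of the data}

Let $u^{(k)}$ and $H^{(k)}$ be the $k$-th derivatives of $u$ and $H$ in $\eps$
at $\eps=0$. By Proposition~\ref{PRO:Nonlinear} they exist, and
\begin{align}
Lu^{(1)}&=0,\quad u^{(1)}|_{\Gamma_-}=g,&
H^{(1)}&=\Xi\sigma_a\aver{u^{(1)}},\label{EQ:First}\\
u^{(2)}&=-L^{-1}\big(2\sigma_b\aver{u^{(1)}}u^{(1)}\big),&
H^{(2)}&=\Xi\big(\sigma_a\aver{u^{(2)}}+2\sigma_b\aver{u^{(1)}}^2\big).
\label{EQ:Second}
\end{align}
The function $u^{(1)}$ does not depend on $\sigma_b$, and
$\kappa\underline g\le u^{(1)}\le\overline g$ by Proposition~\ref{PRO:Linear}.

\medskip\noindent
{\bf Inverse Problem:} \emph{Given $(\Xi,\sigma_a,\sigma_s)$ and one source
$g$, recover $\sigma_b$ from $H^{(2)}$.}
\medskip

Set $\varphi=u^{(1)}/\aver{u^{(1)}}$, and define on $L^\infty(\Omega)$ the
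operator
\begin{equation}\label{EQ:T}
Tf:=\sigma_a\aver{L^{-1}(f\varphi)} .
\end{equation}
Then~\eqref{EQ:Second} is the single equation
\begin{equation}\label{EQ:Reduced}
H^{(2)}/\Xi=(I-T)\big(2\sigma_b\aver{u^{(1)}}^2\big).
\end{equation}

\subsection{Recovery of $\sigma_b$ from the second-order data}

If photons are emitted with density $f$ and angular distribution $\varphi$,
then $Tf$ is the density at which they are absorbed. A fraction of at least
$\kappa$ leaves $\Omega$ without any collision, and this is what makes $I-T$
invertible.

\begin{lemma}\label{LEM:Key}
Let $\varphi$ be any measurable function on $X$ with $0\le\varphi\le M$ and
$\aver{\varphi}=1$, and define $T$ by~\eqref{EQ:T}. For every
$f\in L^\infty(\Omega)$,
\[
\|Tf\|_1\le(1-\kappa)\|f\|_1\qquad\text{and}\qquad
\|f\|_2\le C_*\|f-Tf\|_2 .
\]
Here $C_*=2+\kappa^{-1}(2A)^d(|\Omega|/\omega)^{1/2}$, where
$A=(2d_\Omega)^{1/2}C_0(1+C_0/c_0)M$ and $\omega$ is the area of $\bbS^{d-1}$.
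\end{lemma}

\begin{proof}
Let $w=L^{-1}(f\varphi)$ and $F=\sigma_sPw+f\varphi$, so that
$w(t)=\int_0^tE(s,t)F(s)\,ds$ on almost every chord. Let $h=f-Tf$.

\smallskip\noindent\textbf{Step 1. The $L^1$ estimate.}
Since $\int_s^\tau\sigma(t)E(s,t)\,dt=1-E(s,\tau)\le1-\kappa$, we have
$\int_\ell\sigma|w|\le(1-\kappa)\int_\ell|F|$. Integrate over $\Gamma_-$, and
use~\eqref{EQ:P} and $\aver{\varphi}=1$:
\[
\int_X(\sigma_a+\sigma_s)|w|\le(1-\kappa)\|F\|_1
\le\int_X\sigma_s|w|+(1-\kappa)\|f\|_1 .
\]
The scattering terms cancel, leaving
$\|Tf\|_1\le\int_X\sigma_a|w|\le(1-\kappa)\|f\|_1$. In particular,
\begin{equation}\label{EQ:L1}
\kappa\|f\|_1\le\|h\|_1\le|\Omega|^{1/2}\|h\|_2 .
\end{equation}

\smallskip\noindent\textbf{Step 2. From $L^1$ to $L^2$.}
On each chord, $|w|\le\int_\ell|F|\le(d_\Omega\int_\ell F^2)^{1/2}$.
By~\eqref{EQ:Fubini} and the Cauchy--Schwarz inequality on $\Gamma_-$,
\[
\int_\Omega f\,Tf\le C_0\int_X|f||w|\le C_0\,d_\Omega^{1/2}\,\|F\|_2\,J^{1/2},
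\qquad J:=\int_{\Gamma_-}\Big(\int_\ell|f|\Big)^2d\xi .
\]
Proposition~\ref{PRO:Linear}(iii) gives $\|w\|_2\le M\|f\|_2/c_0$, so
$\|F\|_2\le(1+C_0/c_0)M\|f\|_2$. To bound $J$, extend $f$ by zero,
use~\eqref{EQ:Fubini} again, and pass from polar to Cartesian coordinates. For
any $\delta>0$,
\begin{align*}
J&=\int_X|f(\bx)|\int_\bbR|f(\bx+s\bv)|\,ds\,d\bx\,d\bv
=\frac2\omega\iint\frac{|f(\bx)||f(\by)|}{|\bx-\by|^{d-1}}\,d\bx\,d\by\\
&\le2\delta\|f\|_2^2+\frac{2}{\omega\,\delta^{d-1}}\|f\|_1^2 .
\end{align*}
The first term comes from the region $|\bx-\by|<\delta$, where we used
$2|f(\bx)f(\by)|\le f(\bx)^2+f(\by)^2$, and the second from its complement.
Therefore
\[
\|f\|_2^2=\int_\Omega fh+\int_\Omega f\,Tf
\le\|f\|_2\Big(\|h\|_2+A\delta^{1/2}\|f\|_2
+A\,\omega^{-1/2}\delta^{(1-d)/2}\|f\|_1\Big).
\]
The choice $\delta=(2A)^{-2}$ gives
$\|f\|_2\le2\|h\|_2+(2A)^d\omega^{-1/2}\|f\|_1$, and~\eqref{EQ:L1} finishes
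the proof.
\end{proof}

The main theorem is this lemma applied to~\eqref{EQ:Reduced}.

\begin{theorem}\label{THM:Main}
Let $(\Xi,\sigma_a,\sigma_b,\sigma_s)$, $(\Xi,\sigma_a,\wt\sigma_b,\sigma_s)$
and $g$ satisfy~\eqref{EQ:Assume}, and let $H$ and $\wt H$ be the two data. Put
$M=\|u^{(1)}/\aver{u^{(1)}}\|_\infty\le\overline g/(\kappa\underline g)$, and
let $C_*$ be as in Lemma~\ref{LEM:Key}. Then
\begin{align}
\big\|(\sigma_b-\wt\sigma_b)\aver{u^{(1)}}u^{(1)}\big\|_{L^2(X)}
&\le\frac{MC_*}{2c_0}\,\|H^{(2)}-\wt H^{(2)}\|_{L^2(\Omega)},
\label{EQ:Stab1}\\
\|\sigma_b-\wt\sigma_b\|_{L^2(\Omega)}
&\le\frac{C_*}{2c_0(\kappa\underline g)^2}\,
\|H^{(2)}-\wt H^{(2)}\|_{L^2(\Omega)} .
\label{EQ:Stab2}
\end{align}
The coefficient is reconstructed by a series that converges in $L^1(\Omega)$:
\begin{equation}\label{EQ:Series}
2\sigma_b\aver{u^{(1)}}^2=\sum_{n\ge0}T^n\big(H^{(2)}/\Xi\big).
\end{equation}
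\end{theorem}

\begin{proof}
The two media have the same $u^{(1)}$ and the same $T$.
By~\eqref{EQ:Reduced}, the function
$f=2(\sigma_b-\wt\sigma_b)\aver{u^{(1)}}^2$ satisfies
$f-Tf=h:=(H^{(2)}-\wt H^{(2)})/\Xi$. Lemma~\ref{LEM:Key} gives
\[
\|f\|_2\le c_0^{-1}C_*\|H^{(2)}-\wt H^{(2)}\|_2 .
\]
This implies~\eqref{EQ:Stab1}, whose left side is $\frac12\|f\varphi\|_2$,
and~\eqref{EQ:Stab2}, because $\aver{u^{(1)}}\ge\kappa\underline g$.
Formula~\eqref{EQ:Series} is the Neumann series of the $L^1$ contraction $T$.
\end{proof}

\begin{remark}[The hypotheses and the constant in~\cite{LRZ}]
\label{REM:Printed}
Let $B=\|g/\aver{u^{(1)}}\|_{L^\infty(\Gamma_-)}$ and $\Pi=C_2C_0B$.
In~\cite[Theorem~2.4]{LRZ}, estimate~\eqref{EQ:Stab1} is stated with the
constant $B/(2c_0(1-\Pi))$, under the conditions
\[
(\cA_1)\quad\sigma_a+\bv\cdot\nabla\ln\aver{u^{(1)}}\ge\alpha>0,
\qquad\qquad(\cA_2)\quad\Pi<1 .
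\]
There $C_2=1/(\nu c_0)$, with $0<\nu\le\sigma_a/\sigma<1$. But
$\aver{u^{(1)}}\le\overline g$ forces $B\ge1$, and hence
$\Pi\ge C_0/(\nu c_0)>1$. The printed statement, including its constant, thus
holds vacuously. Theorem~\ref{THM:Main} establishes the estimates for every
medium satisfying~\eqref{EQ:Assume}.

One may instead read $C_2$ as the norm of $L^{-1}$ on $L^2(X)$. The printed
constant then follows from the absorption argument of~\cite{LRZ}, which takes
this form here. By $\cA_1$, the function $\aver{u^{(1)}}$ is Lipschitz, and
$\psi=B\aver{u^{(1)}}-u^{(1)}$ satisfies $L\psi\ge0$ and
$\psi|_{\Gamma_-}\ge0$. Proposition~\ref{PRO:Linear}(i) gives $\psi\ge0$, that
is, $\varphi\le B$. With $f$ and $h$ as above,
$\|f\varphi\|_2\le B\|h+Tf\|_2\le B\|h\|_2+\Pi\|f\varphi\|_2$, which
is~\eqref{EQ:Stab1} with that constant.
\end{remark}

\subsection{Uncertainty in the scattering coefficient}

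Lemma~\ref{LEM:Key} also removes $\cA_1$ and $\cA_2$
from~\cite[Theorem~2.6]{LRZ}, which is the case $H=\wt H$ of the next result.

\begin{theorem}\label{THM:UQ}
Let $(\Xi,\sigma_a,\sigma_b,\sigma_s)$,
$(\Xi,\wt\sigma_a,\wt\sigma_b,\wt\sigma_s)$ and $g$ satisfy~\eqref{EQ:Assume}.
There is a constant $C$, depending only on $\Omega$, $c_0$, $C_0$,
$\underline g$ and $\overline g$, such that
\[
\|\sigma_a-\wt\sigma_a\|_2+\|\sigma_b-\wt\sigma_b\|_2\le
C\Big(\|\sigma_s-\wt\sigma_s\|_2+\sum_{k=1}^2\|H^{(k)}-\wt H^{(k)}\|_2\Big).
\]
\end{theorem}

\begin{proof}
Define $T$ with $\varphi=\wt u^{(1)}/\aver{\wt u^{(1)}}$, and let
$w_k=u^{(k)}-\wt u^{(k)}$. Subtracting the equations in~\eqref{EQ:First}
and~\eqref{EQ:Second} gives $w_k=L^{-1}(f_k\varphi+S_k)$, where
\begin{gather*}
f_1=(\wt\sigma_a-\sigma_a)\aver{\wt u^{(1)}},\qquad
S_1=(\sigma_s-\wt\sigma_s)K\wt u^{(1)},\qquad
f_2=2(\wt\sigma_b-\sigma_b)\aver{\wt u^{(1)}}^2,\\
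S_2=2\sigma_b\big(\aver{\wt u^{(1)}}\wt u^{(1)}-\aver{u^{(1)}}u^{(1)}\big)
+(\wt\sigma_a-\sigma_a)\wt u^{(2)}+(\sigma_s-\wt\sigma_s)K\wt u^{(2)} .
\end{gather*}
Since $\aver{K\,\cdot}=0$, subtracting the data gives, for $k=1,2$,
\[
(\wt H^{(k)}-H^{(k)})/\Xi=f_k+\aver{S_k}-\sigma_a\aver{w_k}
=(I-T)f_k+\aver{S_k}-\sigma_a\aver{L^{-1}S_k}.
\]
Lemma~\ref{LEM:Key} and Proposition~\ref{PRO:Linear}(iii) now yield
\[
\|f_k\|_2+\|w_k\|_2\le C\big(\|H^{(k)}-\wt H^{(k)}\|_2+\|S_k\|_2\big).
\]
By Proposition~\ref{PRO:Linear}, all $u^{(k)}$ and $\wt u^{(k)}$ are uniformly
bounded, and $\aver{\wt u^{(1)}}\ge\kappa\underline g$. Hence
$\|S_1\|_2\le C\|\sigma_s-\wt\sigma_s\|_2$ and
$\|S_2\|_2\le C(\|w_1\|_2+\|f_1\|_2+\|\sigma_s-\wt\sigma_s\|_2)$. Apply the
last display with $k=1$ and then with $k=2$, and use the lower bound on
$\aver{\wt u^{(1)}}$ once more.
\end{proof}

\section{Concluding remarks}
\label{SEC:Concl}

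The argument of~\cite{LRZ} asks $T$ to be small in $L^2$. It is enough that
$T$ loses mass, which it always does on a bounded domain, and that it averages
over directions. The resulting constant is explicit, but it grows
exponentially with the optical thickness, and we do not claim that it is sharp.

The diffusive counterpart~\cite[Theorem~3.2]{LRZ} needs neither step. There
$\bv\cdot\nabla-\sigma_sK$ is replaced by $-\nabla\cdot\gamma\nabla$ and
$\aver{u}$ by $u$. The difference $w=u^{(2)}-\wt u^{(2)}$ vanishes on
$\partial\Omega$ and solves $\nabla\cdot\gamma\nabla w=h$, where
$h=(H^{(2)}-\wt H^{(2)})/\Xi$. The elliptic bound $\|w\|_p\le C\|h\|_p$ then
controls $2(\sigma_b-\wt\sigma_b)(u^{(1)})^2=h-\sigma_aw$ in $L^p$. This is the
argument of~\cite[Section~3.1]{RZ25}.

\appendix
\section{Appendix: Well-posedness of the transport equation}
\label{SEC:Wellposed}

The facts collected here are standard. The contraction and energy arguments
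are those of~\cite{ES}, and the use of the implicit function theorem
follows~\cite{LLLS}.

\begin{proposition}\label{PRO:Linear}
For $S\in L^\infty(X)$ and any $g\in L^\infty(\Gamma_-)$, the problem $Lu=S$,
$u|_{\Gamma_-}=g$ has exactly one solution, and
$\|u\|_\infty\le\kappa^{-1}(\|g\|_\infty+d_\Omega\|S\|_\infty)$. Moreover:
\begin{enumerate}
\item[(i)] if $S\ge0$ and $g\ge0$, then $u\ge0$;
\item[(ii)] if $S=0$ and $0<\underline g\le g\le\overline g$, then
$\kappa\underline g\le u\le\overline g$;
\item[(iii)] if $g=0$, then $\|u\|_2\le\|S\|_2/c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\int_0^tE(s,t)\sigma_s(s)\,ds\le1-E(0,t)\le1-\kappa$. So the right
side of~\eqref{EQ:Duhamel}, as a function of $u$, is a contraction of
$L^\infty(X)$ with factor $1-\kappa$. This gives existence, uniqueness and the
first bound. The contraction preserves the closed set $\{u\ge0\}$ in case~(i)
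and the closed set $\{\kappa\underline g\le u\le\overline g\}$ in case~(ii).
For~(iii), multiply the equation by $u$ and integrate. On each chord
$\int_\ell u\,\bv\cdot\nabla u=u(\tau)^2/2\ge0$, and $\aver{uKu}\le0$
by~\eqref{EQ:P}. Hence $c_0\|u\|_2^2\le\|S\|_2\|u\|_2$.
\end{proof}

\begin{proposition}\label{PRO:Nonlinear}
For small $|\eps|$, problem~\eqref{EQ:Model} has a unique solution in a fixed
neighborhood of $0$ in $L^\infty(X)$. It depends smoothly on $\eps$,
and~\eqref{EQ:First} and~\eqref{EQ:Second} hold.
\end{proposition}

\begin{proof}
Let $U$ solve $LU=0$, $U|_{\Gamma_-}=g$. Then~\eqref{EQ:Model} is equivalent to
\[
u-\eps U+L^{-1}\big(\sigma_b\aver{u}u\big)=0 .
\]
The left side is a continuous polynomial map from $\bbR\times L^\infty(X)$ to
$L^\infty(X)$. It vanishes at the origin, where its derivative in $u$ is the
identity, so the implicit function theorem applies. Differentiating this
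equation and~\eqref{EQ:Data} twice at $\eps=0$ gives $u^{(1)}=U$ and the other
three formulas.
\end{proof}

\end{document}
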